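\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\Oc{\mathcal O}
\newcommand\fm{\mathfrak m}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\bw{\mathbf w}
\newcommand\kl{\overline k,\overline\ell}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Normal shapes: a short derivation]{A short derivation of the normal shapes of symplectic and contact forms over divided power algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hamiltonian and contact Lie algebras in positive characteristic are defined by differential forms over divided power algebras. These forms were classified by Skryabin. We give a short proof of the whole classification. Its hardest part is obtained by enlarging two flags one subspace at a time and correcting each step by explicit transvections.
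\end{abstract}

\maketitle
\tableofcontents

\section*{Preface}

Kostrikin and Shafarevich \cite{KSh} introduced the graded Lie algebras of Cartan type in characteristic $p$. The filtered ones lead to differential forms with more general coefficients \cite{Kac}. A symplectic form of the first type is determined by its value at the origin and its cohomology class; for early work on this see \cite{Kac,KK,BG}. The complete lists of symplectic and contact forms are due to Skryabin. His results appeared partly in \cite{Sk1} (see also \cite{St}) and in full in \cite{Sk2}, which contains the only complete treatment of the first type that we know.

We reprove Theorems 5.1, 5.2, 7.2 and 7.3 of \cite{Sk2} under the same hypotheses on the field. They are Theorems \ref{second}, \ref{contact}, \ref{first} and Corollary \ref{final} below.

The main difficulty is to classify two alternating forms on two flagged spaces whose factors are identified semilinearly. In \cite{Sk2} this is done by describing the orbits of forms and pairings under unipotent groups, passing through two infinite series of categories, and arriving at representations of an infinite quiver. We use one class of objects, closed under the insertion of a single subspace into each flag. The information forgotten in one insertion is restored by a transvection (Lemma \ref{transv}). Existence of the normal shape is then a short induction, and uniqueness follows by making the same insertions in two objects at once. The other two classifications need only a Darboux basis. All the reductions to linear algebra are made by one direct substitution of variables.

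The general plan, the linear invariants, the device in Lemma \ref{calc}(a), and the idea of refining flags by orthogonals are Skryabin's. Refinement until a flag becomes stable is also familiar from \cite{Oo,MW,PWZ}. Strings, bands and their words go back to Gelfand and Ponomarev \cite{GP}; see \cite{BC,MY} for semilinear versions. None of these classification results is used here. The three lemmas of Section \ref{s4} are of a classical nature, and we include their proofs. We take for granted the rules of calculation with divided powers, the K\"unneth formula, standard linear algebra and the Krull--Schmidt theorem. Lang's theorem is used only for the last assertion of the paper.

\medskip
Let $K$ be a field of characteristic $p>0$. The algebra $\widehat\Oc$ consists of the formal series in the monomials $x_1^{(a_1)}\cdots x_n^{(a_n)}$, with $x_i^{(r)}x_i^{(s)}=\binom{r+s}{r}x_i^{(r+s)}$. Fix positive integers $m_i$, the \emph{heights} of the variables. The monomials with all $a_i<p^{m_i}$ span a subalgebra $\Oc$. In \cite{Sk2} it is denoted by $\Oc(\mathcal F)$, where $\mathcal F$ is the flag of subspaces $\langle x_i\mid m_i>k\rangle$. Let $\widehat\fm$ and $\fm$ be the maximal ideals. The divided powers extend to $\widehat\fm$ and satisfy
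\begin{gather*}
(f+g)^{(r)}=\sum_s f^{(s)}g^{(r-s)},\qquad (fg)^{(r)}=f^rg^{(r)},\qquad f^{(r)}f^{(s)}=\tbinom{r+s}{r}f^{(r+s)},\\
(f^{(p^r)})^{(p^s)}=f^{(p^{r+s})},\qquad df^{(r)}=f^{(r-1)}df,\qquad f^p=0.
\end{gather*}
Any substitution $x_i\mapsto y_i\in\widehat\fm$ defines a continuous endomorphism of $\widehat\Oc$ commuting with divided powers and with $d$ (see \cite{Wi,St}).

\section{Coordinates, cohomology, exponentials}\label{s1}

Let $\Om$ be the complex of differential forms in $dx_1,\dots,dx_n$ with coefficients in $\Oc$. The \emph{order} of a function or form is the least degree $\sum a_i$ of a monomial in its coefficients. Write $\Om^1_r$ for the space of forms in $\Om^1$ of order at least $r$, and $\om(0)$ for the constant part of a form $\om$. Put
\[
X_i=x_i^{(p^{m_i})},\qquad\text{so that}\qquad dX_i=x_i^{(p^{m_i}-1)}dx_i\in\Om^1 .
\]

We have $\fm=\fm^2\oplus\langle x_j^{(p^s)}\mid s<m_j\rangle$. If $f\in\fm^2$, then $f^{(r)}\in\fm^2$ for all $r\ge1$, because $(gh)^{(r)}=0$ for $r\ge p$. If $f\in\fm$ is congruent to $\sum\gamma_{js}x_j^{(p^s)}$ modulo $\fm^2$, and $s+k\le m_j$ for all terms that occur, then
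\begin{equation}\label{power}
f^{(p^k)}\equiv\sum\gamma_{js}^{p^k}x_j^{(p^{s+k})}\pmod{\fm^2}.
\end{equation}
Indeed, the mixed terms in the expansion of $f^{(p^k)}$ are products of at least two elements of $\fm$.

Forms are considered up to the group $G$ of automorphisms $\sigma$ of $\Oc$ which preserve divided powers: for $f\in\fm$ we have $f^{(r)}\in\Oc$ if and only if $(\sigma f)^{(r)}\in\Oc$, and then $\sigma(f^{(r)})=(\sigma f)^{(r)}$. Such an automorphism is the substitution $x_i\mapsto y_i=\sigma x_i$, and we call $y_1,\dots,y_n$ \emph{coordinates}. Thus two forms are conjugate when they have the same expression in two systems of coordinates.

\begin{lemma}[cf.\ \cite{Wi}]\label{coord}
Elements $y_1,\dots,y_n\in\fm$ are coordinates if and only if
\begin{equation}\label{change}
y_i\equiv\sum_j\ \sum_{0\le s\le m_j-m_i}\gamma_{ijs}\,x_j^{(p^s)}\pmod{\fm^2}
\end{equation}
with an invertible matrix $(\gamma_{ij0})$.
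\end{lemma}

\begin{proof}
By \eqref{power} and induction on $k$, the congruence says that $y_i^{(p^k)}\in\Oc$ for all $k<m_i$. So the congruences hold exactly when the substitution maps $\Oc$ into itself. If it maps $\Oc$ onto itself, the linear parts of the $y_i$ are independent. Conversely, if they are independent, the substitution is bijective on $\widehat\Oc$, and hence on the finite-dimensional algebra $\Oc$.
\end{proof}

Forms over two such algebras are \emph{equivalent} if they correspond under an isomorphism preserving divided powers. The argument just given, applied to this isomorphism and its inverse, shows that the heights agree up to order. So equivalence is conjugacy after renumbering.

Let $V$ be the tangent space at the origin, with the basis $v_1,\dots,v_n$ dual to the $dx_i(0)$. By \eqref{change} the flag $V_k=\langle v_i\mid m_i\le k\rangle$ does not depend on the coordinates. The value $\om(0)$ of a 2-form is an alternating form on $V$.

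The map $\exp f=\sum f^{(r)}$ is a group isomorphism $\widehat\fm\to1+\widehat\fm$, and $d\exp f=\exp f\cdot df$. Its inverse is $\log(1+g)=\sum_{r\ge1}(-1)^{r-1}(r-1)!\,g^{(r)}$.

\begin{lemma}\label{cohom}
The cohomology of $\Om$ is the exterior algebra on the classes of $dX_1,\dots,dX_n$. Each complex $\exp(X_i)\Om$ is acyclic.
\end{lemma}

\begin{proof}
By the K\"unneth formula it suffices to treat one variable $x$, of height $m$. Let $q=p^m$. In the first case the cohomology has the basis $1$, $x^{(q-1)}dx$. In the second case the differential amounts to $f\mapsto f'+x^{(q-1)}f$. It sends $1$ to $x^{(q-1)}$ and $x^{(r)}$ to $x^{(r-1)}$ for $0<r<q$, so it is bijective.
\end{proof}

Let $\Lambda=\log(1+\fm)$. Then $\exp(f)\Oc=\exp(g)\Oc$ if and only if $f-g\in\Lambda$. This group contains $\fm^2$, and $\log(1+g)\equiv g-g^{(p)}\pmod{\fm^2}$ for $g\in\fm$. Hence
\begin{equation}\label{Lambda}
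\Lambda=\{g-g^{(p)}\mid g\in\fm\}+\fm^2 .
\end{equation}
In particular, for perfect $K$ and $\lambda\in K$,
\begin{equation}\label{root}
\lambda x_j^{(p^s)}\equiv\lambda^{p^{-s}}x_j\pmod\Lambda\qquad(s\le m_j).
\end{equation}

\begin{lemma}\label{unit}
Let $K$ be perfect, $u\in\widehat\Oc^\times$ and $u^{-1}du\in\Om^1$. Then $u\Oc=\exp(e)\Oc$ for a unique linear combination $e$ of $x_1,\dots,x_n$.
\end{lemma}

\begin{proof}
Write $u=\lambda\exp f$. Since $df\in\Om^1$, we have $f\in\fm+\langle X_1,\dots,X_n\rangle$, and $e$ exists by \eqref{root}. For uniqueness, suppose that $e$ is linear and $e\equiv g-g^{(p)}\pmod{\fm^2}$ with $g\in\fm$. If $g\notin\fm^2$, take a term $x_j^{(p^s)}$ of $g$ with $s$ largest. By \eqref{power}, $g-g^{(p)}$ contains $x_j^{(p^{s+1})}$, which is impossible. Hence $g\in\fm^2$ and $e=0$.
\end{proof}

\section{Removal of higher terms from symplectic forms}\label{s2}

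A \emph{symplectic form} is a closed form $\om\in u\Om^2$ with $\om(0)$ non-degenerate, where $u\in\widehat\Oc^\times$ and $u^{-1}du\in\Om^1$. It is of the \emph{first type} if $\om\in\Om^2$, and of the \emph{second type} otherwise. The $\Oc$-module $u\Oc$ is generated by the coefficients of $\om$, so it depends only on $\om$.

Let $J_r$ be the space of elements of $\fm^2$ of order at least $r$. For a constant matrix $(t_{ij})$ put
\[
\theta(x)=\sum_{i,j}t_{ij}x_i\,dx_j,\qquad a_{ij}=t_{ij}-t_{ji}.
\]

\begin{lemma}\label{calc}
Let $r\ge2$.

{\rm(a)} Every form in $\Om^1_r$ can be written as $df+\sum f_j\,dx_j$ with $f\in J_{r+1}$ and $f_j\in J_r$.

{\rm(b)} If all $g_i\in J_r$, then $y_i=x_i+g_i$ are coordinates, and
\[
\theta(y)\equiv\theta(x)+\sum_{i,j}a_{ij}g_i\,dx_j+d\Bigl(\sum_{i,j}t_{ij}x_ig_j\Bigr)\pmod{\Om^1_{r+1}}.
\]
\end{lemma}

\begin{proof}
For (a) use $h\,dx_i=d(hx_i)-x_i\,dh$. For (b) use Lemma \ref{coord}, the identity $x_i\,dg_j=d(x_ig_j)-g_j\,dx_i$, and the fact that $g_i\,dg_j$ has order at least $2r-1\ge r+1$.
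\end{proof}

\begin{proposition}\label{moser}
Let $(a_{ij})$ be invertible, let $c_{ij}\in K$, and put
\[
\om_0(x)=d\bigl(u\,\theta(x)\bigr)+\sum_{i<j}c_{ij}\,dX_i\wedge dX_j .
\]
Assume that either $u=1$, or else $u=\exp(x_{i_0})$, all $c_{ij}=0$ and all $p^{m_i}>2$. If $\om-\om_0(x)$ lies in $d(u\Om^1)$ and vanishes at the origin, then $\om=\om_0(y)$ for some coordinates $y$.
\end{proposition}

\begin{proof}
Write $\om-\om_0(x)=d(u\varphi)$ and $\eta=u^{-1}du$. We may subtract from $\varphi$ any form $u^{-1}d(uf)=df+f\eta$ that lies in $\Om^1$. Taking $f$ linear, we make $\varphi(0)=0$. Then $(d\varphi)(0)=0$, so the linear part of $\varphi$ is $dR$ with $R$ a combination of the $x_ix_j$ and $x_i^{(2)}$. Since $\eta=0$ or $R\in\Oc$, we may take $f=R$. Now $\varphi\in\Om^1_2$.

Suppose that $\varphi\in\Om^1_r$ with $r\ge2$, and calculate modulo $d(u\Om^1_{r+1})$. For $f\in J_{r+1}$ we have $d(u\,df)=-d(uf\eta)\equiv0$. By Lemma \ref{calc}(a) we may therefore replace $\varphi$ by $\sum f_j\,dx_j$ with $f_j\in J_r$. Solve the equations $\sum_ia_{ij}g_i=f_j$ for $g_i\in J_r$, and put $y=x+g$.

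We have $u(y)\in u(1+J_r)$ and $\theta(y)\in\Om^1_1$, so Lemma \ref{calc}(b) gives
\[
d\bigl(u(y)\theta(y)\bigr)\equiv d\bigl(u\theta(x)\bigr)+d(u\varphi).
\]
Let $Y_i=y_i^{(p^{m_i})}$. Then $z_i=Y_i-X_i=\sum_{s\ge1}x_i^{(p^{m_i}-s)}g_i^{(s)}$ lies in $J_{r+1}$, and
\[
dY_i\wedge dY_j-dX_i\wedge dX_j=d(z_i\,dY_j-z_j\,dX_i)\in d\Om^1_{r+1}.
\]
Thus $\om-\om_0(y)\in d(u(y)\Om^1_{r+1})$. We repeat the step in the new coordinates. The process ends because $\Om^1_r=0$ for large $r$.
\end{proof}

\section{Removal of higher terms from contact forms}\label{s3}

A form $\om=\sum f_i\,dx_i\in\Om^1$ is \emph{contact} if $\om(0)\ne0$ and $(d\om)(0)$ is non-degenerate on the hyperplane $\Ker\om(0)\subset V$. Equivalently, the matrix of $d\om$ bordered by the $f_i$ is invertible.

\begin{proposition}\label{gray}
Let $p>2$ and $\om_0(x)=dx_{i_0}+\theta(x)$, where $\theta$ involves only the variables other than $x_{i_0}$ and $(a_{ij})_{i,j\ne i_0}$ is invertible. Suppose that $\om\in\Om^1$, that $\om(0)=dx_{i_0}$, and that $(d\om)(0)$ agrees with $d\theta$ on $\Ker\om(0)$. Then $\om\in\Oc^\times\om_0(y)$ for some coordinates $y$.
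\end{proposition}

\begin{proof}
We have $(d\om)(0)=d\theta+dl\wedge dx_{i_0}$ with $l$ linear. Multiply $\om$ by $1-l$. Then $\om-\om_0$ and its differential vanish at the origin, so the linear part of $\om-\om_0$ is $dR$ with $R$ quadratic. As $p>2$, we have $R\in\fm^2$. Replacing $x_{i_0}$ by $x_{i_0}+R$, we obtain $\om-\om_0\in\Om^1_2$.

Suppose that $\om-\om_0(x)\in\Om^1_r$ with $r\ge2$, and write it as in Lemma \ref{calc}(a). For $i,j\ne i_0$ solve $\sum_ia_{ij}g_i=f_j$, and put $g_{i_0}=f-\sum t_{ij}x_ig_j$. By Lemma \ref{calc}(b),
\[
\om_0(x+g)\equiv\om-f_{i_0}dx_{i_0}\equiv(1-f_{i_0})\,\om\pmod{\Om^1_{r+1}}.
\]
The process again ends after finitely many steps.
\end{proof}

\section{Alternating forms on a space with a flag}\label{s4}

In this section $V$ is any finite-dimensional space with an alternating form $b$, possibly degenerate, and a flag $0=V_0\subseteq\dots\subseteq V_r=V$. Put $\gr_kV=V_k/V_{k-1}$, and let
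\[
N_{kl}(V)\subseteq\gr_kV\quad\text{be the image of}\quad V_k\cap V_l^\perp .
\]
A basis is \emph{compatible} with the flag if every $V_k$ is spanned by a part of it. The \emph{level} of a basis vector is the first $k$ for which it lies in $V_k$. A compatible basis is a \emph{Darboux basis} if each of its vectors is orthogonal to all the others except at most one, called its \emph{partner}.

\begin{lemma}\label{darboux}
A Darboux basis exists. The number $n_{kl}$ of its vectors of level $k$ with a partner of level $l$ does not depend on its choice.
\end{lemma}

\begin{proof}
Order a compatible basis $v_1,v_2,\dots$ by levels. If $v_1\perp V$, apply induction to the span of the other vectors. Otherwise take the first $j$ with $b(v_1,v_j)\ne0$ and normalize this value to $1$. For $i\ne1,j$ replace $v_i$ by
\[
v_i-b(v_1,v_i)v_j+b(v_j,v_i)v_1 .
\]
This change is triangular, and the new vectors are orthogonal to $v_1$ and $v_j$. Apply induction to their span.

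Given a Darboux basis, $V_l^\perp$ is spanned by those of its vectors which have no partner of level at most $l$. Hence $n_{kl}=\dim N_{k,l-1}(V)-\dim N_{kl}(V)$.
\end{proof}

The next lemma is the key to the first type. The isometries in its proof are the usual Eichler--Siegel transvections.

\begin{lemma}\label{transv}
Let $N=N_{kl}(V)$, and let $\tau:\gr_kV\to N$ be a linear map with $\tau(N)=0$. There is an isometry of $V$ which preserves the flag, induces $1+\tau$ on $\gr_kV$, and induces the identity on all other factors.
\end{lemma}

\begin{proof}
For two such maps $(1+\tau)(1+\tau')=1+\tau+\tau'$, so we may assume that $\tau$ has rank one. Then $\tau$ is induced by $v\mapsto\lambda(v)u$, where $u\in V_k\cap V_l^\perp$ and the linear form $\lambda$ on $V_k$ vanishes on $V_{k-1}$ and on $V_k\cap V_l^\perp$. The last condition means that $\lambda=b(u',\cdot)|_{V_k}$ for some $u'\in V_l$. Put
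\[
g(v)=v+b(u',v)\,u+b(u,v)\,u'.
\]
Since $b(u,u')=0$, we have $(g-1)^2=0$, and expanding $b(gv,gv')$ gives $b(v,v')$. The map $v\mapsto b(u',v)u$ kills $V_{k-1}$ and has image in $V_k$. So it induces $\tau$ on $\gr_kV$ and zero on the other factors. The map $v\mapsto b(u,v)u'$ kills $V_l$ and has image in $V_l$. So it induces zero on every factor.
\end{proof}

\begin{lemma}[cf.\ \cite{Sch} and {\cite[Lemma 6.11]{Sk2}}]\label{two}
A space $U$ with two non-degenerate alternating forms $b,b'$ is the direct sum of two subspaces which are Lagrangian for both forms.
\end{lemma}

\begin{proof}
Write $b'(u,v)=b(fu,v)$. The operator $f$ is self-adjoint, and $b(f^ju,u)=0$ for all $j$: this value equals $b(f^iu,f^iu)$ for $j=2i$ and $b'(f^iu,f^iu)$ for $j=2i+1$. So cyclic subspaces are isotropic for both forms.

Let $q$ be the degree of the minimal polynomial of $f$. Choose $u$ with $u,fu,\dots,f^{q-1}u$ independent. Choose $v$ with $b(f^ju,v)=0$ for $j<q-1$ and $b(f^{q-1}u,v)=1$. The matrix $\bigl(b(f^iu,f^jv)\bigr)_{0\le i,j<q}$ is anti-triangular with $1$ on the anti-diagonal. Hence $K[f]u\oplus K[f]v$ is non-degenerate. Its orthogonal complement is $f$-invariant, so it is the same for both forms, and induction applies to it.
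\end{proof}

\section{Normal shapes of the forms of the second type and of the contact forms}\label{s5}

We return to the tangent space $V$ of Section \ref{s1}. Any compatible basis of $V$, numbered so that $v_i$ has level $m_i$, is dual to coordinates which are linear combinations of the given ones.

\begin{theorem}\label{second}
Let $K$ be perfect, and let $p>2$ or all $m_i>1$. Every symplectic form of the second type is conjugate to a form
\begin{equation}\label{nf2}
d\Bigl(\exp(x_{i_0})\sum_{s=1}^{n/2}x_{i_s}\,dx_{i'_s}\Bigr),
\end{equation}
where $1\le i_0\le n$ and the pairs $\{i_s,i'_s\}$ partition $\{1,\dots,n\}$. One such form is conjugate to a given non-zero scalar multiple of another if and only if some height-preserving permutation of indices carries the distinguished index and the partition of the first form to those of the second.
\end{theorem}

\begin{proof}
By Lemma \ref{unit}, $\om\in\exp(e)\Om^2$ for a unique linear $e$, and $e\ne0$. Let $k$ be the least height of a variable occurring in $e$, and let $\varepsilon$ be the restriction of $de$ to $V_k$.

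Both $k$ and $\varepsilon$ are independent of the coordinates. Indeed, if $\sum\lambda_iy_i$ is the linear form attached to coordinates $y$, then by \eqref{change} and \eqref{root} the one attached to $x$ is $\sum(\lambda_i\gamma_{ijs})^{p^{-s}}x_j$. The terms with $s>0$ involve only variables higher than the lowest $y_i$ that occurs.

Insert $\Ker\varepsilon$ into the flag between $V_{k-1}$ and $V_k$. Then $k$ and the numbers of Lemma \ref{darboux}, taken for $\om(0)$ and the enlarged flag, are invariants of $\om$. For a multiple of \eqref{nf2} we have $k=m_{i_0}$, and these numbers count the pairs $\{i_s,i'_s\}$ by their heights, with $i_0$ counted separately. This proves that the permutation condition is necessary.

Now take any Darboux basis for $\om(0)$ and the enlarged flag, numbered in any way so that $v_i$ has level $m_i$ in the original flag. Let $v_{i_0}$ be its vector in $V_k\setminus\Ker\varepsilon$, and list the pairs of partners as $(i_s,i'_s)$, each in either order. We show that $\om$ is conjugate to the corresponding form \eqref{nf2}. This gives both existence and sufficiency.

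Rescale the basis so that $\varepsilon(v_{i_0})=1$ and $\om(0)(v_{i_s},v_{i'_s})=1$, and pass to the dual linear coordinates. Then $g=e-x_{i_0}$ involves only variables of height greater than $k$. By \eqref{power} and Lemma \ref{coord} we may replace the coordinate $x_{i_0}$ by $x_{i_0}+g^{(p)}$. This element has the same linear part, and by \eqref{Lambda} it is congruent to $e$ modulo $\Lambda$. In the new coordinates $\om$ and \eqref{nf2} have the same value at the origin and lie in the complex $\exp(x_{i_0})\Om=\exp(X_{i_0})\Om$. Their difference is exact there by Lemma \ref{cohom}, and Proposition \ref{moser} applies.
\end{proof}

\begin{theorem}\label{contact}
Let $p>2$. Every contact form is conjugate to a form
\begin{equation}\label{nfc}
f\Bigl(dx_{i_0}+\sum_{s=1}^{(n-1)/2}x_{i_s}\,dx_{i'_s}\Bigr),\qquad f\in\Oc^\times,
\end{equation}
where the pairs $\{i_s,i'_s\}$ partition $\{1,\dots,n\}\setminus\{i_0\}$. Two such forms are conjugate up to a factor in $\Oc^\times$ if and only if some height-preserving permutation of indices carries the distinguished index and the partition of the first form to those of the second.
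\end{theorem}

\begin{proof}
Let $Q=\Ker\om(0)$, and let $k$ be the first index with $V_k\not\subseteq Q$. Consider the form $(d\om)(0)|_Q$ and the flag $Q\cap V_l$. Multiplying $\om$ by a unit only scales this form. So $k$ and the numbers of Lemma \ref{darboux} are invariants. For \eqref{nfc} they give $m_{i_0}$ and count the pairs by their heights. This proves necessity.

Conversely, take a Darboux basis of $Q$ and add a vector $v_{i_0}\in V_k$ on which $\om(0)$ equals $1$. This is a compatible basis of $V$. Number it in any way so that $v_i$ has level $m_i$, list the pairs of partners as $(i_s,i'_s)$ in either order, and rescale so that $(d\om)(0)(v_{i_s},v_{i'_s})=1$. In the dual coordinates Proposition \ref{gray} brings $\om$ to the corresponding form \eqref{nfc}.
\end{proof}

\section{Linked pairs of spaces and their splittings}\label{s6}

From now on $K$ is perfect, of any characteristic $p>0$. A \emph{linked pair} consists of finite-dimensional spaces $V,W$ with alternating forms $b,c$, flags $(V_k)$, $(W_k)$ of the same length, integers $h_k$, and $p^{h_k}$-semilinear bijections
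\[
\nu_k:\gr_kV\to\gr_kW .
\]
An \emph{isomorphism} between linked pairs with the same $h_k$ is a pair of isometries which respect the flags and commute with the $\nu_k$. Orthogonal sums are defined componentwise.

A linked pair is \emph{stable} if each $N_{kl}(V)$ and each $N_{kl}(W)$ is either zero or the whole factor. Suppose that it is not stable, say $N=N_{kl}(V)$ is non-zero and proper. The case of $W$ is symmetric. Insert the preimages of $N$ and $\nu_kN$ into the two flags. On the two new factors take the maps induced by $\nu_k$, both with exponent $h_k$. The result is again a linked pair, which we call a \emph{refinement}. It has one more non-zero factor in each flag, so after at most $\dim V$ refinements we reach a stable pair.

A \emph{splitting} of a linked pair is a finite family of non-zero subspaces $V^i\subseteq V$, $W^i\subseteq W$ $(i\in I)$, each index having a \emph{level}, with the following properties.
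\begin{enumerate}
\item[(S1)] $V_k$ and $W_k$ are the direct sums of the $V^i$, respectively the $W^i$, of level at most $k$.
\item[(S2)] If $i$ has level $k$, then $\nu_k$ maps the image of $V^i$ onto the image of $W^i$.
\item[(S3)] Either $V^i\perp V$, or $b$ pairs $V^i$ perfectly with one space $V^{\alpha i}$ and $V^i$ is orthogonal to all $V^j$ with $j\ne\alpha i$. The same holds for $W^i$ and $c$, with an index $\beta i$.
\end{enumerate}
Thus $\alpha$ and $\beta$ are partially defined involutions of $I$. Put $h(i)=h_k$ for $i$ of level $k$. By (S2) we have $p^{h(i)}$-semilinear bijections $V^i\to W^i$, and their sum is an additive bijection $\nu:V\to W$.

\begin{proposition}\label{exist}
Every linked pair has a splitting.
\end{proposition}

\begin{proof}
Suppose first that the pair is stable, and take Darboux bases of $V$ and $W$. The space $N_{kl}(V)$ is spanned by the classes of the basis vectors of level $k$ with no partner of level at most $l$. By stability, either no vector of level $k$ has a partner, or all have partners of one and the same level. The same holds in $W$. So the spans of the basis vectors of each level form a splitting.

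Otherwise refine the pair at $N=N_{kl}(V)$, say. By descending induction on the number of non-zero factors, the refinement has a splitting $(V^i,W^i)$. This family satisfies (S1) and (S3) for the original pair, and (S2) except possibly at level $k$. It gives decompositions
\[
\gr_kV=N\oplus C,\qquad\gr_kW=\nu_kN\oplus D .
\]
Let $\nu_k'$ agree with $\nu_k$ on $N$, map $C$ onto $D$, and induce the same map as $\nu_k$ on $\gr_kV/N$. Then (S2) holds with $\nu'_k$ in place of $\nu_k$. But $\nu_k'=\nu_k(1+\tau)$ with $\tau$ as in Lemma \ref{transv}. If $g$ is the isometry provided by that lemma, then $(gV^i,W^i)$ is a splitting of the original pair.
\end{proof}

The \emph{graph} of a splitting has the vertex set $I$ and the edges $\{i,\alpha i\}$ and $\{i,\beta i\}$. Fixed points of $\alpha$ or $\beta$ give loops. Each component is a cycle, or a path which may have loops at its ends.

\begin{lemma}\label{loops}
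The splitting can be chosen so that its graph has no loops.
\end{lemma}

\begin{proof}
Consider a path with loops, and identify $W^i$ with $V^i$ by $\nu$. A loop at $i$ gives a non-degenerate alternating form on $V^i$, namely $b$ or $c(\nu\,\cdot,\nu\,\cdot)^{p^{-h(i)}}$. An edge joining $i\ne j$ identifies $V^j$ semilinearly with the dual of $V^i$. Along such an edge we can carry a decomposition $V^i=L\oplus M$ to the decomposition $V^j=L^\perp\oplus M^\perp$ by annihilators. We can also carry a non-degenerate alternating form, by passing to the dual form. Annihilators of Lagrangian subspaces are then Lagrangian.

Carry the one or two forms given by the loops to a single vertex. By Lemma \ref{two}, the space at this vertex has a decomposition $L\oplus M$ which is Lagrangian for these forms. Carry it along the path to get $V^i=L^i\oplus M^i$ at every vertex. The pairing of every edge $\{i,j\}$, loops included, now vanishes on $L^i\times L^j$ and $M^i\times M^j$ and is perfect on $L^i\times M^j$ and $M^i\times L^j$. Replace $V^i$ by the two spaces $L^i,M^i$, and $W^i$ by $\nu L^i,\nu M^i$.
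\end{proof}

The \emph{word} of an index $i$ is the pair of sequences
\[
h(i),\ h(\alpha i),\ h(\beta\alpha i),\ \dots\qquad\text{and}\qquad h(i),\ h(\beta i),\ h(\alpha\beta i),\ \dots,
\]
each continued as long as it is defined. Let $V^{\bw}$ be the sum of the $V^i$ whose index has the word $\bw$.

\begin{proposition}\label{unique}
Let two isomorphic linked pairs be given with splittings. Then there are isometries $\varphi_0:V\to\widetilde V$ and $\psi_0:W\to\widetilde W$ such that $\psi_0\nu=\nu\varphi_0$ and $\varphi_0V^{\bw}=\widetilde V^{\bw}$ for every word $\bw$.
\end{proposition}

\begin{proof}
Let $(\varphi,\psi)$ be an isomorphism. If the pairs are not stable, refine both of them at the same $N_{kl}$. Then $(\varphi,\psi)$ is an isomorphism of the refinements. By (S1) and (S3), $V_k\cap V_l^\perp$ is a sum of some of the $V^i$, and similarly in $W$. So the given splittings are splittings of the refinements, with new levels but with the same $\alpha,\beta,h,\nu$. We may therefore assume that both pairs are stable.

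If $i$ has level $k$, the level $k'$ of $\alpha i$ is now the first $l$ with $N_{kl}(V)=0$, and $\alpha i$ is undefined when there is no such $l$. The same holds for $\beta$ and $W$. Hence the word of an index depends only on its level, and in the same way for both pairs.

Let $U^k$ be the sum of the $V^i$ of level $k$. The map induced by $\varphi$ on $\gr_kV$ gives an isomorphism $\varphi_0:U^k\to\widetilde U^k$. Define $\psi_0$ in the same way. Then $\psi_0\nu=\nu\varphi_0$ and $\varphi_0V^{\bw}=\widetilde V^{\bw}$.

It remains to check that $\varphi_0$ is an isometry, the case of $\psi_0$ being the same. Only $u\in U^k$ and $v\in U^{k'}$ need be considered, since all other values of the form vanish on both sides. We have $v\perp V_{k-1}$, whence $\varphi v\perp\widetilde V_{k-1}$. Also $\varphi_0u\perp\widetilde V_{k'-1}$. As $\varphi u-\varphi_0u\in\widetilde V_{k-1}$ and $\varphi v-\varphi_0v\in\widetilde V_{k'-1}$, we get
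\[
b(u,v)=\tilde b(\varphi u,\varphi v)=\tilde b(\varphi_0u,\varphi v)=\tilde b(\varphi_0u,\varphi_0v).\qedhere
\]
\end{proof}

\section{Normal shapes of the forms of the first type}\label{s7}

Let $\om$ be a symplectic form of the first type. Take the tangent space $V$ with its flag and $b=\om(0)$. Let $W=H^1(\Om)^*$, with the basis $w_i$ dual to the classes of the $dX_i$ and the flag $W_k=\langle w_i\mid m_i\le k\rangle$. By Lemma \ref{cohom}, the class of $\om$ is an alternating form $c$ on $W$. Put $h_k=k$, and let $\nu_k$ send the class of $v_i$ to the class of $w_i$ whenever $m_i=k$.

\begin{proposition}\label{dict}
This construction gives a bijection between the equivalence classes of symplectic forms of the first type and the isomorphism classes of linked pairs with $h_k=k$ and $b$ non-degenerate (zero factors at the top of the flags being ignored). Sums of forms in disjoint sets of variables correspond to orthogonal sums.

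If $(v_i)$, $(w_i)$ are any compatible bases whose classes correspond under the $\nu_k$, then $\om$ is equivalent to
\begin{equation}\label{gram}
\sum_{i<j}\bigl(b(v_i,v_j)\,dx_i\wedge dx_j+c(w_i,w_j)\,dX_i\wedge dX_j\bigr),
\end{equation}
where the height of $x_i$ is the level of $v_i$.
\end{proposition}

\begin{proof}
For coordinates $y$ as in \eqref{change}, formula \eqref{power} gives
\[
dy_i(0)=\sum_jA_{ij}\,dx_j,\qquad dY_i\equiv\sum_jB_{ij}\,dX_j\pmod{d\Oc},
\]
where $A_{ij}=\gamma_{ij0}$ and $B_{ij}=\gamma_{i,j,m_j-m_i}^{\,p^{m_i}}$. Thus
\[
A_{ij}=B_{ij}=0\quad\text{if }m_j<m_i,\qquad B_{ij}=A_{ij}^{p^{m_i}}\quad\text{if }m_j=m_i .
\]
These conditions say exactly that $y$ defines the same flags and the same $\nu_k$ as $x$. Since $K$ is perfect, every pair of invertible matrices satisfying them occurs. So the linked pair does not depend on the coordinates, and any bases as in the statement come, after renumbering, from some coordinates.

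In these coordinates $\om$ and \eqref{gram} have the same value at the origin and the same cohomology class. They are conjugate by Proposition \ref{moser}. Hence the linked pair determines $\om$. Formula \eqref{gram} also shows that every linked pair of the stated kind occurs, and that sums correspond.
\end{proof}

Let $\mathfrak P$ be the set of pairs $(\kl)$ of sequences of positive integers which are both finite of the same length $t\ge1$, or both infinite and periodic. In the second case $t$ denotes the least common period. Let $\sim$ be the equivalence generated by the reversal
\[
(k_1,\dots,k_t;\ \ell_1,\dots,\ell_t)\mapsto(\ell_t,\dots,\ell_1;\ k_t,\dots,k_1),
\]
applied to the finite sequences or to a period, and by the simultaneous shift of two periodic sequences. Choose arbitrarily one representative in each class.

For a finite pair take variables $x_s$ of height $k_s$ and $x'_s$ of height $\ell_s$, and define the \emph{string}
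\[
S(\kl)=\sum_{s=1}^{t}dx_s\wedge dx'_s+\sum_{s=1}^{t-1}dX_s\wedge dX'_{s+1}.
\]
For a periodic pair put $\delta=\sum_{s=1}^t(k_s-\ell_s)$. Let $\xi$ be a $p^\delta$-semilinear automorphism of $K^q$, which sends the $a$-th basis vector to the column $(\xi_{a'a})_{a'}$. Take variables $x_{sa}$ of height $k_s$ and $x'_{sa}$ of height $\ell_s$, where $1\le a\le q$, and define the \emph{band}
\begin{align*}
B(\kl;\xi)={}&\sum_{s=1}^{t}\sum_a dx_{sa}\wedge dx'_{sa}+\sum_{s=1}^{t-1}\sum_a dX_{sa}\wedge dX'_{s+1,a}\\
&+\sum_{a,a'}\xi_{a'a}^{\,p^{\ell_1}}\,dX_{ta}\wedge dX'_{1a'} .
\end{align*}
These are the forms given by the matrices (6.52)--(6.54) of \cite{Sk2}.

\begin{theorem}\label{first}
Let $K$ be perfect. Every symplectic form of the first type is equivalent to a sum, in disjoint sets of variables, of strings $S(\kl)$ and bands $B(\kl;\xi)$, where the $(\kl)$ are among the chosen representatives and the $\xi$ are indecomposable. Two such sums are equivalent if and only if they coincide up to the order of the summands and conjugation of the semilinear maps $\xi$.
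\end{theorem}

\begin{proof}
Take a splitting of the linked pair of the form. As $b$ is non-degenerate, $\alpha$ is defined everywhere, and we can define an additive operator $T$ on $V$ by
\begin{equation}\label{T}
b(Tu,v)^{p^{h(j)}}=c(\nu u,\nu v)\qquad(u\in V^i,\ v\in V^j).
\end{equation}
If $\beta i$ is defined, $T$ is a $p^{h(i)-h(\beta i)}$-semilinear bijection $V^i\to V^{\alpha\beta i}$. Otherwise $TV^i=0$. Since $b$ and $c$ are alternating,
\begin{equation}\label{adj}
b(Tu,v)^{p^{h(j)}}=b(u,Tv)^{p^{h(i)}}\qquad(u\in V^i,\ v\in V^j).
\end{equation}

\smallskip
\emph{Existence.} By Lemma \ref{loops} we may assume that the graph has no loops. Its components give orthogonal summands, so we may also assume that it is connected. List its vertices as
\[
j_1,\ i_1,\ j_2,\ i_2,\ \dots,\qquad\alpha j_s=i_s,\quad\beta i_s=j_{s+1},
\]
and put $k_s=h(i_s)$, $\ell_s=h(j_s)$. For a path the list starts at one end and terminates with some $i_t$. For a cycle it is periodic. By choosing the direction and the starting point we make $(\kl)$ the chosen representative of its class. In a cycle, add together the spaces $V^{i_s}$ with the same $s$ modulo the least common period $t$. Do the same with the $V^{j_s}$ and with the corresponding spaces in $W$. The result is again a splitting, whose graph is a cycle with $2t$ vertices.

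Choose a basis $(v_{1a})$ of $V^{i_1}$. For $s\le t$ put $v_{sa}=T^{s-1}v_{1a}\in V^{i_s}$, and let $(v'_{sa})$ be the basis of $V^{j_s}$ dual to $(v_{sa})$ under $b$. In $W$ use the images of these vectors under $\nu$. By \eqref{T}, for $s<t$ the bases $(\nu v_{sa})$ and $(\nu v'_{s+1,a})$ are dual under $c$. For a path, \eqref{gram} is therefore a sum of copies of $S(\kl)$.

For a cycle, let $\xi$ be the $p^\delta$-semilinear map $T^t$ on $V^{i_1}$, written in the basis $(v_{1a})$. Then $c(\nu v_{ta},\nu v'_{1a'})=\xi_{a'a}^{p^{\ell_1}}$, so \eqref{gram} is $B(\kl;\xi)$. The basis $(v_{1a})$ was arbitrary. Hence conjugate maps $\xi$ give equivalent bands, and a decomposition of $\xi$ into indecomposable maps gives the required sum.

\smallskip
\emph{Uniqueness.} A sum of strings and bands has an obvious splitting, with vertices $i_s,j_s$ as above for each summand. The map $\varphi_0$ of Proposition \ref{unique} commutes with $T$ by \eqref{T}. So the spaces $V^{\bw}$, together with the action of $T$, are invariants of the form.

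Fix a representative $(\kl)$, and let $\bw$ be the word of the vertex $i_1$ in a summand of this type. The word of a vertex determines the class in $\mathfrak P/\mathord\sim$ of its component. Hence only summands of type $(\kl)$ contribute to $V^{\bw}$. In the finite case each string contributes the same positive dimension, so $\dim V^{\bw}$ determines the number of these strings.

In the periodic case consider the operator $T^t$ on $V^{\bw}$. As $t$ is the least period, the vertices $i_1,\dots,i_t$ of a band have distinct words, and so do $j_1,\dots,j_t$. If no $j_s$ has the word $\bw$, each band $B(\kl;\xi)$ contributes $\xi$ to this operator.

Suppose that $j_s$ has the word $\bw$. This means that $k_r=\ell_{s+1-r}$ for all $r$ modulo $t$. Then $\delta=0$ and $\sum_{r=1}^{s-1}(k_r-\ell_{r+1})=0$. So $\xi$ is linear, and so is the bijection $T^{s-1}:V^{i_1}\to V^{i_s}$, which commutes with $T^t$. Applying \eqref{adj} $t$ times gives
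\[
b(T^tu,v)=b(u,T^tv)\qquad(u\in V^{i_s},\ v\in V^{j_s}).
\]
Thus $T^t$ on $V^{j_s}$ is similar to the transpose of $\xi$, and hence to $\xi$. In this case each band contributes $\xi\oplus\xi$.

Which of the two cases occurs depends only on $(\kl)$. In both cases the Krull--Schmidt theorem, applied to $V^{\bw}$ as a module over the skew polynomial ring in $T^t$, determines the maps $\xi$ up to order and conjugation.
\end{proof}

A form of the first type is \emph{decomposable} if it is equivalent to a sum of two symplectic forms of the first type in disjoint non-empty sets of variables.

\begin{corollary}\label{final}
Let $K$ be perfect.

{\rm(a)} Every symplectic form of the first type is equivalent to a sum of indecomposable ones. The summands are unique up to order and equivalence.

{\rm(b)} The indecomposable forms fall into disjoint families indexed by $\mathfrak P/\mathord\sim$. For a finite pair the family is the equivalence class of $S(\kl)$. For a periodic pair it consists of the forms equivalent to $B(\kl;\xi)$ with $\xi$ indecomposable. Two such bands are equivalent if and only if their maps $\xi$ are conjugate.

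{\rm(c)} Let $K$ be algebraically closed and $(\kl)$ periodic. If $\delta=0$, the matrix of coefficients in the last sum of $B(\kl;\xi)$ can be taken to be a Jordan cell with non-zero eigenvalue. If $\delta\ne0$, one can take $q=1$ and $\xi_{11}=1$.
\end{corollary}

\begin{proof}
Suppose that a string, or a band with indecomposable $\xi$, were decomposable. Applying Theorem \ref{first} to its two parts would give a second expression for it with at least two summands, contrary to uniqueness. So these forms are indecomposable, and (a) and (b) follow from the theorem.

For $\delta=0$, assertion (c) is the Jordan normal form. For $\delta\ne0$, Lang's theorem \cite{La} for $GL_q$ says that a bijective $p^\delta$-semilinear endomorphism of $K^q$ fixes the vectors of some basis. An indecomposable one therefore acts on a line.
\end{proof}

\end{document}
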